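\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mand}{\mathcal{M}_{d,p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Radius of the $p$-adic Mandelbrot Set]
{The Radius of the $p$-adic Mandelbrot Set in Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p^{r(d,p)}$ be the best bound for the absolute values of the critical points of a monic polynomial $f\in\CC_p[z]$ of degree $d$ that fixes $0$ and has bounded critical orbits. Anderson computed $r(d,p)$ for $p\ge d/2$. We determine it for every degree $d$ and every prime $p$: the number $(d-1)r(d,p)$ is the value of an explicit finite optimization problem on trees. The bound is always attained by a post-critically finite polynomial with at most two critical values. We also show that the natural candidate for a closed formula fails in general.
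\end{abstract}

\subjclass[2010]{Primary 11S82; Secondary 37P05}
\keywords{$p$-adic Mandelbrot set, wild ramification, Belyi polynomials}

\maketitle

\section{Introduction}

A polynomial over $\CC_p$ is \emph{post-critically bounded} (PCB) if no critical point escapes to infinity under iteration. For $d\ge2$, the $p$-adic Mandelbrot set $\mand$ consists of the PCB polynomials of the form $z^d+a_{d-1}z^{d-1}+\dots+a_1z$. It is a unit polydisk when $p>d$, but for smaller primes wild ramification can make it both larger and more intricate. Anderson \cite{And} measured its size by the critical radius
\[
r(d,p)=\sup_{f\in\mand}\ \max_{f'(c)=0}\{-v_p(c)\}.
\]
Bounds on this number restrict the search for post-critically finite polynomials over number fields; see \cite{Ing}.

The main theorem of \cite{And} states that $r(d,p)=p/(d-1)$ for $d/2<p<d$ and that $r(2p,p)=0$. The same paper proves the lower bound
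\begin{equation}\label{eq:and}
r(d,p)\ge\frac{(k-\ell)\,p^k\lfloor d/p^k\rfloor}{d-1},
\qquad k=\lfloor\log_pd\rfloor,\quad \ell=v_p(d).
\end{equation}
The radius vanishes when $p>d$ and when $d$ is a power of $p$ \cite{And,Eps}. More generally, the argument of Anderson, Manes and Tobin \cite[Theorem 1]{AMT} shows that it vanishes exactly when the prime-to-$p$ part of $d$ is less than $p$.

We compute $r(d,p)$ in all cases, in terms of the following process. A \emph{particle} is a pair of integers $(m,\sigma)$, with \emph{mass} $m\ge1$ and \emph{momentum} $\sigma\ge0$. It moves up the real line with speed $\sigma/m$, and it may never be above the height $v_p(m)$. At any instant it may split into two particles $(m_1,\sigma_1)$ and $(m_2,\sigma_2)$ at the same height, where
\[
m_1+m_2=m,\qquad \sigma_1+\sigma_2=\sigma+1.
\]
Place the particle $(d,0)$ at height $v_p(d)$ and require it to split immediately. We define $\chi(d,p)$ to be the longest time for which the process can then be kept going, with $\chi(d,p)=0$ if no split is possible.

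\begin{thm}\label{main}
For every $d\ge2$ and every prime $p$,
\[
r(d,p)=\frac{\chi(d,p)}{d-1}.
\]
The supremum defining $r(d,p)$ is attained by a post-critically finite polynomial with at most two finite critical values.
\end{thm}

\begin{rem}
There are finitely many patterns of splitting, and for each pattern the constraints on the splitting times are linear. Thus $\chi(d,p)$ is the largest value of finitely many explicit linear programs, and $r(d,p)$ is a computable rational number. If $d$ has at most two nonzero digits in base $p$, then equality holds in \eqref{eq:and}; this includes Anderson's theorem. In general \eqref{eq:and} is not sharp. See Section~\ref{sec:ex}.
\end{rem}

The particles are the disks that map onto a shrinking disk about $0$, and their height measures wild ramification. Comparing $f$ with $f'$ along paths of disks is a method used by Benedetto, Ingram, Jones and Levy \cite{BIJL}. Our height is essentially the different function of Cohen, Temkin and Trushin \cite{CTT}, and the splitting rule is a case of their local Riemann--Hurwitz formula.

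The upper bound follows quickly from this description. The difficulty is to realize an optimal tree by a polynomial whose critical orbits are bounded. Lifting theorems for wild covers, such as that of Brezner and Temkin \cite{BT} for local degrees not divisible by $p^2$, do not address this. We make all nonzero critical values equal, using a tropical lifting theorem of Osserman and Payne \cite{OP}. This requires the tree to be rigid, and most of the paper is devoted to showing that a suitably chosen optimal tree is rigid.

Section 2 fixes notation, and Section 3 contains the lemmas used to modify trees. The upper bound is proved in Section 4, and the condition that gives rigidity in Section 5. Section 6 completes the proof of Theorem~\ref{main}. Section 7 gives explicit values and a counterexample to the natural closed formula.

\section{Notation and Tools}

We write $v=v_p$, $\chi=\chi(d,p)$ and $x_+=\max\{x,0\}$. Roots and critical points are counted with multiplicity.

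The variable $t$ denotes the time \emph{remaining}, so it decreases to $0$. A \emph{history} of $(m,\sigma)$ from $(u,\delta)$ is a run of the process that starts with this particle at time $u$ and height $\delta$ and lasts until time $0$. If one exists, the particle \emph{survives} from $(u,\delta)$. We ignore splits at time $0$. A particle is \emph{passive} if $\sigma=0$, and \emph{active} otherwise.

We regard a history as a tree drawn in the plane of times and heights. Simultaneous splits of a particle and its pieces form one \emph{vertex}; a vertex with $n$ children counts as $n-1$ splits. An edge $e$ has mass $m_e$, momentum $\sigma_e$ and speed $s_e=\sigma_e/m_e$. It lies on the line
\[
\Lambda_e(t)=b_e-s_et,
\]
and we call $b_e$ its \emph{intercept}. The particles present at time $0$ are the \emph{leaves}, which we index by $i$. The height at time $t$ of the ancestor of the leaf $i$ is $h_i(t)$.

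Heights never drop, and the valuation of a sum is at least the least valuation of its terms. So it suffices to check the height restriction at the leaves, where it reads $h_i(0)\le v(m_i)$. It follows that the set of points from which a given particle survives is closed. An active particle that splits has an active child, so $\chi$ is finite and is attained.

If $X$ is a nonempty set of children of a vertex at $(u,\delta)$, we put
\begin{equation}\label{eq:X}
m_X=\sum_{e\in X}m_e,\qquad \sigma_X-1=\sum_{e\in X}(\sigma_e-1),\qquad
s_X=\frac{\sigma_X}{m_X},\qquad b_X=\delta+s_Xu.
\end{equation}
When $\sigma_X\ge0$ we call $(m_X,\sigma_X)$ \emph{the particle $X$}. It can split at one instant into the members of $X$, by giving off the passive ones first.

\begin{lem}\label{basic}
Consider a history of $(m,\sigma)$ from $(u,\delta)$.
\begin{enumerate}
\item[(a)] The particle still survives if $u$, $\delta$ or $\sigma$ is decreased, keeping $u,\sigma\ge0$. In the last two cases the splitting times can be left unchanged.
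\item[(b)] If the splits occur at the times $t_w$, then
\[
\sum_im_ih_i(t)=m\delta+\sigma(u-t)+\sum_w(t_w-t)_+ .
\]
\item[(c)] A \emph{fast path}, which follows a fastest child at each vertex, is the graph of a convex function lying on or above the line of the initial particle. Intercepts increase along it. In particular, the intercept of a particle is at most the final height of one of its leaves.
\item[(d)] If all intercepts on the path to the leaf $i$ are at most $k$, then $(h_i(t)-k)/t$ is nondecreasing in $t$, so the path lies on or below the segment from $(u,\delta)$ to $(0,k)$. If they are all at least $k$, it lies on or above this segment.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), truncate the history, lower it, or subtract $1$ from the momenta along a path of active particles. Part (b) holds because each split adds $1$ to the total momentum. For the same reason the fastest child is faster than its parent, which gives (c). For (d), on an edge $e$ we have $(h_i(t)-k)/t=(b_e-k)/t-s_e$.
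\end{proof}

We will need an estimate for crossing times. Let $\Gamma$ and $\Lambda$ be lines. Suppose that $\Gamma(0)-\Lambda(0)=g$ and $\Gamma(xu)-\Lambda(xu)\le\zeta(1-x)$, where $0\le\zeta<g$ and $0<x<1$. Then the lines cross at a time $yu$ with $0<y<1$, and $g(1-x/y)\le\zeta(1-x)$. Hence
\begin{equation}\label{eq:cross}
\frac{y-x}{1-x}\le\frac{\zeta y}{g}\le\frac{\zeta x}{g-\zeta+\zeta x}.
\end{equation}

Finally, for a closed subvariety $V$ of a torus over $\CC_p$, let $\operatorname{Trop}V$ be the closure of the image of $V(\CC_p)$ under the coordinatewise map $\log_p|\cdot|$. The following is the zero-dimensional case of \cite[Theorem 1.1]{OP}.

\begin{prop}[Osserman--Payne]\label{OP}
Let $V$ and $W$ be closed subvarieties of complementary dimensions in a torus over $\CC_p$. Every isolated point of $\operatorname{Trop}V\cap\operatorname{Trop}W$ is the image of a point of $(V\cap W)(\CC_p)$.
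\end{prop}

\section{Preliminary Lemmas}

The first two lemmas combine several histories into one. In both, we are given finitely many histories $H_j$ that start at a time $u>0$, strictly above the height $\delta$. Their initial particles have masses $m_j$, lines $\Lambda_j$ and intercepts $b_j$. The indices $i$ and $w$ run over all their leaves and all their splits. We are also given integers $m_*,\sigma\ge0$, and we put $m=m_*+\sum m_j$, assumed positive. As usual, $v(0)=\infty$.

\begin{lem}\label{sweep}
Let $\omega$ be continuous on $[0,u]$ with $\omega(0)\le v(m_*)$, and let $\tau_j\in[0,u]$ be such that $\Lambda_j\ge\omega$ on $[\tau_j,u]$. Suppose that for $0\le t<u$,
\begin{multline}\label{eq:sweep}
m_*\omega(t)+\sum_im_i\min\{h_i(t),\omega(t)\}\\
>m\delta+\sigma(u-t)+\sum_w(t_w-t)_++\sum_j(\tau_j-t)_+ .
\end{multline}
Then $(m,\sigma)$ has a history from $(u,\delta)$ with no split at time $u$.
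\end{lem}

\begin{proof}
Start a \emph{main} particle $(m,\sigma)$ at $(u,\delta)$, and let $\gamma(t)$ be its height. Call a particle of some $H_j$ \emph{unused} if neither it nor any of its ancestors has yet met the main particle. Whenever the main particle meets an unused particle at a positive time, it gives off a copy of it, and the copy follows $H_j$ from then on. The unused particles are met from below, so they are slower than the main particle, whose momentum therefore stays nonnegative. Its mass is $m_*$ plus the mass of the unused particles.

We claim that $\gamma<\omega$ on $[0,u)$ and that the main particle never has to give off all its mass. Near time $u$ nothing is given off, and \eqref{eq:sweep} gives $m\gamma<m\omega$. If the claim fails, let $t<u$ be the largest time at which it fails. At time $t$ the mass of each leaf $i$ is at height $h_i(t)$ or at a height at least $\omega(t)$, and the mass $m_*$, if nonzero, is at a height at least $\omega(t)$. So the sum of mass times height is at least the left side of \eqref{eq:sweep}.

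On the other hand, let $\max\{t,\tau_j\}<t'<u$. On $[t',u)$ we have $\gamma<\omega\le\Lambda_j$, so the particle on a fast path of $H_j$ is still unused at time $t'$. Hence, for almost all $t'\in(t,u)$, the number of particles other than the main one is at most
\[
\#\{w:t_w>t'\}+\#\{j:\tau_j>t'\}.
\]
The number of such particles is the number of splits made so far. As in Lemma~\ref{basic}(b), the sum of mass times height at time $t$ is therefore at most the right side of \eqref{eq:sweep}. This contradiction proves the claim.

At time $0$ the main particle is no higher than $v(m_*)$ or any unused leaf, so it obeys the height restriction.
\end{proof}

\begin{lem}\label{straight}
Suppose that all leaves of the $H_j$ end at height at most $k$, where $k\le v(m_*)$. Let $\tau_j$ be the time at which $\Lambda_j$ meets the segment from $(u,\delta)$ to $(0,k)$. If
\[
m\delta+\sigma u\le m_*k+\sum_j(m_jb_j-\tau_j),
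\]
then $(m,\sigma)$ survives from $(u,\delta)$. If the inequality is strict, it does so with no split at time $u$.
\end{lem}

\begin{proof}
Lowering $\delta$ makes the inequality strict, and survival is a closed condition, so it suffices to treat the strict case. Let $\omega$ be the segment, and let $\Psi(t)$ be the left side of \eqref{eq:sweep} minus the right side. By Lemma~\ref{basic}(b), $\Psi$ is an affine function minus
\[
\sum_j(\tau_j-t)_++\sum_im_i\bigl(h_i(t)-\omega(t)\bigr)_+ .
\]
The first sum is convex. By Lemma~\ref{basic}(c),(d), the second is at most $t/u$ times its value at $u$. Thus $\Psi(t)\ge(1-t/u)\Psi(0)+(t/u)\Psi(u)$. Since $\Psi(u)=0$, and $\Psi(0)>0$ by hypothesis, Lemma~\ref{sweep} applies.
\end{proof}

Now suppose $\chi>0$. Consider the histories of $(d,0)$ from $(\chi,v(d))$ that split at time $\chi$. List the splitting times of each in decreasing order, padded with zeros to length $d-1$. By compactness, one of them has a lexicographically least list. We fix such a history and call it $\mathcal H$. We will use its minimality mostly in the following form.
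\begin{itemize}
\item[$(\star)$] If $X$ is a set of children of a vertex of $\mathcal H$ at $(u,\delta)$, with $u<\chi$, then every history of the particle $X$ from $(u,\delta)$ has at least $|X|-1$ splits at time $u$.
\end{itemize}

\begin{lem}\label{optimal}
The history $\mathcal H$ has the following properties.
\begin{enumerate}
\item[(a)] Each vertex has at most one passive child, and that child is a leaf. The first vertex has exactly two children, $(m,1)$ and $(d-m,0)$.
\item[(b)] If $e\ne e'$ are children of any other vertex and $s_e\le s_{e'}$, then $m_{e'}(s_{e'}-s_e)>1$.
\item[(c)] Each leaf $i$ ends at height exactly $v(m_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A passive child need not split. Two passive children could be replaced by one, after subtracting $1$ from the momentum of an active sibling. So by \eqref{eq:X} the first vertex has one passive child, and its other children have momentum $1$. If there were two of the latter, we could delete one and add its mass to the passive child.

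(b) Otherwise $s_{\{e,e'\}}\le s_e\le s_{e'}$. The particle $\{e,e'\}$ could then travel for a short time before splitting, contrary to $(\star)$.

(c) Call an edge starting at $(u,\delta)$ \emph{slack} if its particle survives from $(u,\delta')$ for some $\delta'>\delta$. If (c) fails there is a slack edge $e$, and we choose one with $u$ maximal. At the first vertex $v(m)>v(d)=v(d-m)$, so the passive child is not slack, and the active child is not slack by the maximality of $\chi$. Thus $u<\chi$.

If $e$ has a faster sibling $e'$, then $s_{\{e,e'\}}<s_{e'}$, and again $\{e,e'\}$ could postpone its split. So $e$ is the fastest child. Let $X$ be the set of its siblings and $e_0$ its parent. The speed $s_X$ is at most the largest speed in $X$, so (b) gives
\[
m_{e_0}(s_{e_0}-s_X)=m_e(s_e-s_X)-1>0.
\]
Let $e_0$ split into $e$ and $X$ slightly earlier. At time $u$, the particle $X$ is then strictly below $\delta$ and $e$ is strictly below $\delta'$. So $e_0$ is slack, contrary to the choice of $e$.
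\end{proof}

\section{Motivation: The Upper Bound}

\begin{prop}\label{upper}
We have $r(d,p)\le\chi/(d-1)$.
\end{prop}

\begin{proof}
Let $f\in\mand$, and let $R\ge0$ be least such that all roots of $f$ lie in $\bar D(0,p^R)$. Points outside this disk escape, so it contains all critical points and critical values. It suffices to show that $(d-1)R\le\chi$, and we may assume $R>0$.

For a disk $U=\bar D(a,p^\rho)$ about a root $a$, let $\|\cdot\|_U$ be the supremum norm. Let $m(U)$ be the number of roots in $U$, and put
\begin{align*}
\sigma(U)&=1+\#\{\text{critical points in }U\}-m(U),\\
t(U)&=\log_p\|f\|_U-R,\\
h(U)&=\log_p\|f\|_U-\log_p\|f'\|_U-\rho .
\end{align*}
As functions of $\rho$, the quantities $t$ and $h$ have slopes $m$ and $-\sigma$, so $dh/dt=-\sigma/m$. In the expansion of $f$ about $a$, the term of degree $m(U)$ has norm $\|f\|_U$. Differentiating that term gives $h(U)\le v(m(U))$.

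The disks with $\rho\le R$ and $t\ge0$ form a finite tree whose leaves have $t=0$. If $c$ is a critical point and $a$ is a nearest root, then the norm of $f$ on $\bar D(a,|c-a|)$ is $|f(c)|\le p^R$. So every critical point lies in a leaf. Consequently $m$ and $\sigma-1$ are constant on edges and additive at vertices. The top disk has $(m,\sigma)=(d,0)$ and $(t,h)=((d-1)R,v(d))$. It has at least two children, since $f$ has the root $0$ and a root of absolute value $p^R$.

This tree is a history, except that some $\sigma$ may be negative. We claim that at each of its points, $(m,\sigma_+)$ survives from $(t,h)$. This is clear if $\sigma\le0$, and on edges ending at a leaf. If it holds for the children $e$ of a vertex with $\sigma\ge0$, then the particle of mass $m$ and momentum $1+\sum((\sigma_e)_+-1)\ge\sigma$ survives by splitting there at once. By Lemma~\ref{basic}(a), so does $(m,\sigma)$. This proves the claim by induction, and at the top disk it gives $(d-1)R\le\chi$.
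\end{proof}

\section{Nonresonance}

The next proposition is the key to the lower bound. It would be immediate from Lemma~\ref{optimal} if every vertex had only two children.

\begin{prop}\label{nonres}
If $X$ and $Y$ are disjoint nonempty sets of children of a vertex of $\mathcal H$, then $s_X\ne s_Y$.
\end{prop}

Throughout this section we suppose that $s_X=s_Y$ at a vertex $(u,\delta)$, and we derive a contradiction to $(\star)$. This is not the first vertex. Number its children $1,2,\dots$ in order of increasing speed, let $n$ be the largest element of $X\cup Y$, and let $G=\{1,\dots,n\}$ and $m=m_G$. By Lemma~\ref{optimal}(b) we have $n\ge3$ and $s_G>s_1\ge0$.

The quantity $m_Z(s_Z-s_{n-1})-1$ is additive in the set $Z$. It is at most $-1$ for $Z=X$, for $Z=Y$, and for each remaining child in $G$. Hence
\begin{equation}\label{eq:res0}
m(s_G-s_{n-1})\le-1 .
\end{equation}

Put $K=\lfloor\log_pm\rfloor$. From now on we consider only leaves descending from $G$. The \emph{depth} of a leaf is the integer $L_i=K-v(m_i)\ge0$; the leaf ends at height $K-L_i$. For the rest of the section we measure masses and times in units of $p^K$, leaving heights and momenta unchanged. Thus $m_i\ge p^{-L_i}$, and $m=\sum_{L\ge0}a_Lp^{-L}$ with digits $0\le a_L<p$ and $a_0\ge1$. Put
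\begin{equation}\label{eq:Delta}
E=\sum_LLa_Lp^{-L},\qquad
\Delta=\sum_im_iL_i-E=\sum_{L\ge1}\Bigl(\sum_{L_i\ge L}m_i-\sum_{j\ge L}a_jp^{-j}\Bigr).
\end{equation}
The $L$th term of the last sum is a nonnegative multiple of $p^{1-L}$. Let $C_e$ be the sum of the splitting times in the history of the edge $e$, and put
\[
C=C_1+\dots+C_n,\qquad \eps=\Delta+C+(n-3)u\ge0,\qquad \eta=u+\eps .
\]
Lemma~\ref{basic}(b) at $t=0$ gives
\begin{equation}\label{eq:depth}
m_e(K-b_e)=\sum_{i\text{ from }e}m_iL_i+C_e,\qquad m(K-b_G)=E+u+\eta .
\end{equation}
So \eqref{eq:res0} becomes
\begin{equation}\label{eq:res}
m(K-b_{n-1})\le E+\eta .
\end{equation}

We first show that $\eps$ and $\eta$ are small. We then use this to merge the children $n-1$ and $n$. Let $D=K-\lceil\delta\rceil$; note that $a_L=0$ for $L>D$.

\begin{lem}\label{numbers}
The following bounds hold.
\begin{enumerate}
\item[(a)] If $p=2$, then $\eps\le\frac13$, $\eta\le\frac32$, and $\eta\le ju/2+2^{1-j}$ for every integer $j\ge4$. Moreover, $\eps=0$ if $D\le3$.
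\item[(b)] If $p=3$, then $\eta<\frac35$, and $\eta<\frac12$ if $a_0=1$.
\item[(c)] If $p\ge5$, then $\eps<\frac1{10}$ and $\eta<\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
If $D=0$, the particle $G$ survives without splitting, contrary to $(\star)$. So $D\ge1$. Let $S\subseteq\{1,\dots,D-1\}$ have sum $\Sigma$. For $1\le j\le D$ let $j^*$ be the least element of $S\cup\{D\}$ that is at least $j$, and put
\[
Q=\sum_{j=1}^D(p-1)p^{-j}(j^*-j).
\]
Let the particle $G$ rise from height $\delta$ to height $K$. At each height $K-L$ with $L\in S\cup\{D\}$, let it give off a passive particle of mass $\sum_{j^*=L}a_jp^{-j}$, if this is nonzero. This run has at most one split at its start, so by $(\star)$ it lasts for less than $u$. Let $t_L$ be the time it spends above height $K-L$. Its speed increases, so $t_L\le uL/D$. Lemma~\ref{basic}(b), applied to this run, gives
\[
m(K-b_G)\le E+Q+u+\sum_{L\in S}t_L .
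\]
Therefore $\eta\le Q+u\Sigma/D$. Since $u\le\eta$, we obtain
\begin{equation}\label{eq:Q}
\eps\le Q\quad\text{if }\Sigma\le D,\qquad\qquad
\eta\le\frac{Q}{1-\Sigma/D}\quad\text{if }\Sigma<D .
\end{equation}
For $D=1$ this gives $\eta\le0$, which is impossible.

Write $[L]=\{1,\dots,L\}$ and $S_D=[\lfloor\sqrt D\rfloor]$. The table lists choices of $S$ and the upper bounds that \eqref{eq:Q} gives for them.
\begin{center}\footnotesize
\begin{tabular}{ccc|ccc|ccc}
\multicolumn{3}{c|}{$p=2$}&\multicolumn{3}{c|}{$p=2$}&\multicolumn{3}{c}{$p=3$}\\
$D$&$S$&$\eps$&$D$&$S$&$\eta$&$D$&$S$&$\eta$\\\hline
2--3&$[D-1]$&0&2--3&$[1]$&0.38&2--3&$[1]$&0.34\\
4--5&$[2]$&0.32&4--7&$[2]$&1.34&4--5&$[2]$&0.44\\
6--7&$[3]$&0.27&8--10&$\{1,3\}$&1.47&6&$[2]$&0.56\\
8--9&$\{1,2,4\}$&0.32&11--17&$\{1,2,4\}$&1.39&7--11&$[3]$&0.66\\
10--11&$[4]$&0.32&18--63&$\{1,2,4,7\}$&1.24&12--24&$[4]$&0.49\\
12--15&$\{1,2,3,5\}$&0.32&$\ge64$&$S_D$&0.64&$\ge25$&$S_D$&0.30\\
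16--25&$\{1,2,4,7\}$&0.33&&&&&&\\
26--63&$\{1,2,4,7,11\}$&0.25&&&&&&\\
$\ge64$&$S_D$&0.28&&&&&&
\end{tabular}
\end{center}
To check it, note that consecutive elements $L<L'$ of $\{0\}\cup S\cup\{D\}$ contribute
\[
p^{-L}\Bigl(L'-L-\frac p{p-1}\Bigr)+\frac{p^{1-L'}}{p-1}
\]
to $Q$. For fixed $S$, both $Q$ and $\Sigma/D$ are convex in $D$, so only the endpoints of each range need be evaluated. For $S=[L]$ we have $Q\le p^{-L}(D-L-1)$. With $L=\lfloor\sqrt D\rfloor$ this gives $Q\le p^{-L}(L^2+L-1)$ and $\Sigma/D\le(L+1)/(2L)$, which accounts for the unbounded ranges.

(a) Only the bound involving $j$ remains. Take $S=[L]$, where $L\le D-1$ is maximal with $L(L+1)\le jD$. It suffices to show that $Q\le2^{1-j}$. Put $N=D-L-1$. If $N=0$ then $Q=0$. Otherwise $j(L+1+N)<(L+1)(L+2)$. This forces $L=j+k$ with $k\ge0$, and $N<(k+2)(k+5)/4$. Hence $N\le2^{k+1}$ and $Q\le2^{-L}N\le2^{1-j}$.

(b) Only the range $6\le D\le11$ remains. Put $\gamma=1/(3a_0+1)$. If $a_1\ne0$, the run takes at most $1-\gamma$ times as long to cross its last unit of height as to cross the preceding one. Then $t_L\le u(L-\gamma)/(D-\gamma)$. If $a_1=0$, there is no split at height $K-1$, and $t_1$ can be omitted. Since $\gamma|S|\le1$, in both cases we may replace $\Sigma/D$ in \eqref{eq:Q} by $(\Sigma-\gamma|S|)/(D-\gamma)$. Evaluating at $D=6,7,11$ gives $\eta\le0.496$ for $\gamma=\frac14$ and $\eta\le0.522$ for $\gamma=\frac17$.

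(c) For the sets in the first block of the table only terms with $j\ge3$ occur in $Q$, and for those in the third block only terms with $j\ge2$. So $Q$ is at most $\frac{32}{125}$ times its value for $p=2$ in the first case, and at most $\frac{18}{25}$ times its value for $p=3$ in the second.
\end{proof}

Let $P=\{n-1,n\}$, and let $\Gamma$ be the line through $(u,\delta)$ and $(0,K)$. When we apply Lemma~\ref{sweep} or Lemma~\ref{straight} to histories that start too late, we first extend their initial edges back along their lines.

\begin{proof}[Proof of Proposition~\ref{nonres} for odd $p$]
We have $E-m\le-a_0+1/(p-1)$. So \eqref{eq:res} and Lemma~\ref{numbers} give $b_n>b_{n-1}>K-1$. Call an edge in the history of $n-1$ or $n$ \emph{high} if it leads to a leaf of depth $0$. By Lemma~\ref{basic}(c), both $n-1$ and $n$ are high. We claim that
\begin{equation}\label{eq:high}
K-b_e<0.7\quad\text{for every high edge }e .
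\end{equation}
If $p\ge5$, then \eqref{eq:Delta} and \eqref{eq:depth} give
\begin{align*}
m_e(K-b_e-0.7)&\le-0.7+\sum_{L_i\ge1}m_i(L_i-0.7)+C\\
&\le-0.7+\sum_{L\ge1}(L-0.7)a_Lp^{-L}+\eps\le\frac p{p-1}-1.4+\eps<0 .
\end{align*}
If $p=3$, then $m<3$, so there are exactly two leaves of depth $0$ and $a_0=2$. The high edges form the fast paths of $n-1$ and $n$. By \eqref{eq:res} we have $m(K-b_{n-1}-0.7)\le\eta-0.6<0$. This proves \eqref{eq:high}. Choose $\kappa\in(0,1)$ such that $K-b_e\le0.7\kappa$ for every high edge.

Let $j$ run over the children of high edges that are not themselves high. The edge $j$ starts at a time $x_ju$, and $g_j=K-b_j\ge1$. By Lemma~\ref{basic}(d), its starting point lies between $0$ and $0.7\kappa(1-x_j)$ below $\Gamma$. So $\Lambda_j$ crosses $\Gamma$ at a time $y_ju$ with $x_j\le y_j<1$. Put $\nu_j=\kappa y_j/g_j<y_j$. By \eqref{eq:cross},
\begin{equation}\label{eq:delay}
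y_j-x_j\le\frac{0.7\nu_j(1-y_j)}{1-0.7\nu_j}.
\end{equation}

Let $m_*$ be the total mass of the leaves of depth $0$ descending from $P$. There is one split at time $u$, and at least one for each $j$. Lemma~\ref{basic}(b) therefore gives
\[
m_Pb_P\le m_*K+\sum_j(m_jb_j-x_ju)-u .
\]
Now consider any family of histories of total mass $\sum m_j$, starting at times at most $u$, whose lines have intercepts $b'_l<K$ and cross $\Gamma$ at times $y'_lu<u$. Let $m'_l$ be their masses. By $(\star)$ for $P$ and Lemma~\ref{straight} with $k=K$,
\begin{equation}\label{eq:compare}
\sum_l(m'_lb'_l-y'_lu)\le\sum_j(m_jb_j-x_ju)-u .
\end{equation}
We apply this twice. The histories of the edges $j$ themselves give
\begin{equation}\label{eq:Z}
Z:=\sum_j(y_j-x_j)\ge1 .
\end{equation}

For the second application we first combine some of these histories. For $0<a\le1$ put
\[
\phi_j(a)=\begin{cases}\dfrac{a-y_j}{a-\nu_j}&\text{if }a>y_j,\\[2mm]0&\text{if }a\le y_j,\end{cases}
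\qquad
\theta(a)=\sum_j\Bigl(\phi_j(a)+\frac{m_jg_j}{u}\Bigl(\frac1{y_j}-\frac1a\Bigr)_+\Bigr).
\]
The function $\theta$ is continuous, vanishes for $a\le\min y_j$, and is strictly increasing afterwards. Fix the largest $a<1$ for which $\theta(a)$ is an integer. Then
\begin{equation}\label{eq:round}
\sum_j\bigl(\phi_j(1)-\phi_j(a)\bigr)\le\theta(1)-\theta(a)\le1 .
\end{equation}
We claim that
\begin{equation}\label{eq:second}
\sum_j\nu_j\phi_j(a)\le Z .
\end{equation}
We may assume that some $y_j<a$. For each such $j$, the line $\Lambda_j$ meets the segment from $(au,\Gamma(au))$ to $(0,K-\kappa)$ at the time
\[
\tau_j=(1-\phi_j(a))au=(y_j-\nu_j\phi_j(a))u .
\]
Hence
\[
\sigma':=\frac1{au}\sum_{y_j<a}\bigl(m_jb_j-m_j\Gamma(au)-\tau_j\bigr)=\sum_{y_j<a}(\sigma_j-1)+\theta(a)
\]
is an integer. Put $m'=\sum_{y_j<a}m_j$. The particle $(m',\sigma'_+)$ survives from $(au,\Gamma(au))$. If $\sigma'\ge0$, this is Lemma~\ref{straight} with no extra mass and $k=K-\kappa$. If $\sigma'<0$, the particle is passive and lies below all the leaves that make up its mass. Its intercept $b'$ is either $\Gamma(au)$ or at most $K-1$, and $m'b'\ge\sum_{y_j<a}(m_jb_j-\tau_j)$. Applying \eqref{eq:compare} to this history and to those of the edges with $y_j\ge a$ gives $\sum\nu_j\phi_j(a)\le Z-(1-a)$. This proves \eqref{eq:second}.

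Finally, \eqref{eq:delay} says that $y_j-x_j\le\psi_j\phi_j(1)$, where
\[
\psi_j=\frac{0.7\nu_j(1-\nu_j)}{1-0.7\nu_j}.
\]
Clearly $\psi_j\le0.7\nu_j$. Also $\psi_j<0.3$, because $0.7\nu^2-0.91\nu+0.3$ has negative discriminant. By \eqref{eq:round} and \eqref{eq:second},
\[
Z\le\sum_j\psi_j\phi_j(a)+\sum_j\psi_j\bigl(\phi_j(1)-\phi_j(a)\bigr)<0.7Z+0.3 .
\]
This contradicts \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonres} for $p=2$]
Since $m<2$ and $\Delta\le\frac13$, it follows from \eqref{eq:Delta} that there is at most one leaf of each of the depths $0$, $1$ and $2$. We have
\[
E-2m=-2+\sum_{L\ge1}(L-2)a_L2^{-L}<-\tfrac32-\tfrac12a_1,
\]
so \eqref{eq:res} gives $b_n>b_{n-1}>K-2$. Thus we can write $P=\{A,B\}$, where the fast path $\gamma_A$ of $A$ ends in a leaf of depth $0$ and mass $1$, and the fast path $\gamma_B$ of $B$ ends in a leaf of depth $1$ and mass $\frac12$. In particular $a_1=1$ and $E<2m-2$. Now \eqref{eq:res} gives
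\begin{equation}\label{eq:beta}
K-b_B=1+\beta,\qquad 0\le\beta\le\eta/2\le\tfrac34 .
\end{equation}
By \eqref{eq:depth}, $m_A(K-2-b_A)\le\sum_im_i(L_i-2)+\frac12+C\le\eps-\frac32$. As $m_A\le\frac32$, we get
\begin{equation}\label{eq:alpha}
K-b_A\le1+\tfrac23\eps .
\end{equation}

Let $J_A$ and $J_B$ be the sets of edges branching off $\gamma_A$ and $\gamma_B$. Such an edge $j$ starts at a time $x_ju$, and all its leaves have depth at least $2$. Since $b_j\le K-2<\min\{b_A,b_B\}$, we have $\Lambda_j(u)>\delta$. By convexity, $\Lambda_j$ lies on or above the fast path from which it branches, throughout $[x_ju,u]$. Let $H_j$ be the history of $j$, extended back to time $u$. Let $H_0$ consist of a passive particle of mass $\frac12$ at height $K-1$, and put $x_0=0$. Here $K-1\ge b_B>\delta$, because $B$ is active.

Let $\Gamma'$ be the line through $(u,\delta)$ and $(0,K-1)$. We apply Lemma~\ref{sweep} to the particle $P$ and the $H_j$, with $m_*=1$ and $\omega=\max\{\gamma_A,\Gamma'\}\le\Gamma$. For $j\in J_B\cup\{0\}$, let $\tau_j=y_ju$ be the time at which $\Lambda_j$ crosses $\Gamma$. For $j\in J_A$, let $\tau_j=y_ju$ be the larger of $x_ju$ and the time at which $\Lambda_j$ crosses $\Gamma'$. Then $\Lambda_j\ge\omega$ on $[\tau_j,u]$. Put
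\[
q_j=\frac{y_j-x_j}{1-x_j}\ge0 .
\]

In $\mathcal H$, all descendants of $B$ lie on or below $\Gamma'$, by Lemma~\ref{basic}(d). The descendants of $j\in J_A$ lie on or below the segment from the start of $j$ to $(0,K-2)$, and hence on or below $\gamma_A$. So the mass of each leaf of $P$ is never higher in $\mathcal H$ than $\omega$. Nor is it higher than it is in the corresponding $H_j$, where the leaf of depth $1$ corresponds to $H_0$. Lemma~\ref{basic}(b), applied to the history of $P$ in $\mathcal H$, now shows that the left side of \eqref{eq:sweep} exceeds the right side by at least
\[
(u-t)-\sum_j\bigl((y_ju-t)_+-(x_ju-t)_+\bigr)\ge(u-t)\Bigl(1-\sum_jq_j\Bigr).
\]
To contradict $(\star)$ it therefore suffices to show that $\sum q_j<1$.

We have $q_0=1/(K-\delta)<1$. If $\eps=0$, then $C=0$, so $J_A$ and $J_B$ are empty and we are done. Otherwise $D\ge4$ and $q_0\le\frac14$. For $j\in J_A$, use \eqref{eq:cross} for $\Gamma'$, with $g\ge1$ and, by \eqref{eq:alpha}, $\zeta=\frac23\eps\le\frac29$. This gives
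\begin{equation}\label{eq:JA}
\sum_{j\in J_A}q_j\le\frac{6\eps C_A}{7u}.
\end{equation}
For $j\in J_B$, use \eqref{eq:cross} for $\Gamma$ with $\zeta=\frac74$. If all leaves of $j$ have depth at least $L$, this gives
\begin{equation}\label{eq:JB}
q_j\le\frac{7x_j}{4L-7+7x_j}.
\end{equation}
If $J_B$ is nonempty, let $L\ge2$ be the least depth of a leaf descending from it. By \eqref{eq:depth} and \eqref{eq:beta},
\begin{equation}\label{eq:CB}
C_B\le\tfrac12\beta-2^{-L}(L-1-\beta).
\end{equation}

Suppose first that $L\le3$. Then $C_B\le(3\beta-1)/4$, so $u\ge2\beta-\eps\ge\frac13+\frac83C_B$. At most one $j\in J_B$ has a leaf of depth $2$, and for it $q_j\le7x_j/(1+7x_j)\le0.31+\frac75x_j$. The others have $q_j\le\frac75x_j$. Since $C_A\le\frac13-C_B$,
\[
\sum_jq_j\le\frac14+0.31+\frac{\frac75C_B+\frac27(\frac13-C_B)}{\frac13+\frac83C_B}
\le0.56+\frac{117}{280}<1 .
\]

Suppose now that $L\ge4$, or that $J_B$ is empty. In the former case \eqref{eq:CB} and Lemma~\ref{numbers}(a) give
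\[
4C_B\le\eta-2^{2-L}\bigl(L-\tfrac74\bigr)\le\tfrac12(L-2)u .
\]
Here we used $\eta\le u+\frac13$ for $L=4,5$, and the bound with $j=L-2$ for $L\ge6$. So in either case $\sum_{J_B}q_j\le\frac7{32}$, by \eqref{eq:JB}. Next choose $k\ge4$ with $2^{2-k}\le\eps<2^{3-k}$. Lemma~\ref{numbers}(a) gives
\[
\frac{\eps^2}u\le\frac{k-2}2\cdot\frac{\eps^2}{\eps-2^{1-k}} .
\]
The right side increases with $\eps$ in this range. It is at most $\frac8{15}$ for $k=4$, since $\eps\le\frac13$, and at most $\frac{16}3(k-2)2^{-k}\le\frac12$ for $k\ge5$. By \eqref{eq:JA},
\[
\sum_jq_j\le\frac14+\frac7{32}+\frac67\cdot\frac8{15}<1 .\qedhere
\]
\end{proof}

\section{The Mandelbrot Radius for All Primes}

We now realize $\mathcal H$ by a polynomial with two critical values.

\begin{prop}\label{belyi}
If $\chi>0$, there is a monic $g\in\CC_p[z]$ of degree $d$ such that $g(0)=0$, all finite critical values of $g$ lie in $\{0,1\}$, and $g$ has a root and a critical point of absolute value $p^{\chi/d}$.
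\end{prop}

\begin{proof}
Number the leaves of $\mathcal H$ from $0$ to $N-1$, with $0$ the passive child of the first vertex. Then $\sum m_i=d$ and $\sum\sigma_i=N-1$. We look for distinct points $\alpha_i$, one for each leaf, and $c_i$, one for each active leaf, such that $\alpha_0=0$ and
\begin{align}
d\prod_{j\text{ active}}(\alpha_i-c_j)^{\sigma_j}\prod_{j\ne i}(\alpha_i-\alpha_j)^{-1}&=m_i&&(i\ne0),\label{eq:residue}\\
\prod_j(c_i-\alpha_j)^{m_j}&=1&&(i\text{ active}).\label{eq:value}
\end{align}
Given such points, put $g=\prod(z-\alpha_i)^{m_i}$. Then
\[
\frac{g'}{g}=\frac{d\prod(z-c_j)^{\sigma_j}}{\prod(z-\alpha_j)} .
\]
Indeed, both sides have simple poles, their residues agree at $\alpha_i$ for $i\ne0$, and both are asymptotic to $d/z$ at infinity. So all critical values of $g$ are $0$ or $1$.

Consider the torus with one coordinate for the difference of each pair of our points. The configurations of distinct points form a closed linear subvariety $V$, whose dimension is the number of equations \eqref{eq:residue}, \eqref{eq:value}. Each equation sets a monomial equal to a constant. These monomials are independent, because each involves a coordinate, $\alpha_i-\alpha_0$ or $c_i-\alpha_0$, that occurs in no other. An irreducible component $W$ of their solution set is thus a translate of a subtorus, of dimension complementary to that of $V$. The affine space $\operatorname{Trop}W$ is obtained by applying $\log_p|\cdot|$ to the equations.

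The residue field of $\CC_p$ is infinite and its value group is dense. So $\operatorname{Trop}V$ consists of all vectors $(\rho_{xy})$ for which $p^{\rho_{xy}}$ is an ultrametric on the set of symbols $\alpha_i,c_i$. We put $\rho_{xx}=-\infty$. On the tree of balls of such an ultrametric we define two functions. At the ball of radius $p^\rho$ about $x$, they are
\begin{align*}
t&=\sum_jm_j\max\{\rho,\rho_{x\alpha_j}\},\\
h&=v(d)-\rho-\sum_{j\text{ active}}\sigma_j\max\{\rho,\rho_{xc_j}\}+\sum_j\max\{\rho,\rho_{x\alpha_j}\}.
\end{align*}
Their slopes with respect to $\rho$ at a ball $U$ are $m(U)$ and $-\sigma(U)$, where
\[
m(U)=\sum_{\alpha_j\in U}m_j,\qquad \sigma(U)=1+\sum_{c_j\in U}\sigma_j-\#\{j:\alpha_j\in U\}.
\]
At the top vertex $t=d\rho$ and $h=v(d)$. The ultrametric lies in $\operatorname{Trop}W$ exactly when $h=v(m_i)$ on the ray to $\alpha_i$ for each $i\ne0$, and $t=0$ on the ray to each $c_i$.

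The history $\mathcal H$ defines such an ultrametric. Give the first vertex the logarithmic radius $\chi/d$, and give each edge a length equal to its duration divided by its mass. Prolong each passive leaf to a ray to $\alpha_i$. At the end of each active leaf, attach rays to $\alpha_i$ and $c_i$. The functions $t$ and $h$ then agree with time and height in $\mathcal H$, since they have the same values at the top and the same slopes. By Lemma~\ref{optimal}(c), we obtain a point $\rho^0\in\operatorname{Trop}V\cap\operatorname{Trop}W$.

We claim that $\rho^0$ is isolated. The tree of a sufficiently close point of the intersection is obtained from that of $\rho^0$ by changing lengths and possibly expanding vertices into subtrees. The two-child vertices at the top and at the ends of the active leaves cannot be expanded. Map this tree to the plane by $(t,h)$. The equations of $\operatorname{Trop}W$ show that each leaf $i\ne0$ lies on the same line $\Lambda_i$ as in $\mathcal H$, and that the active leaves still end at time $0$.

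Work upward from the leaves. Consider a vertex $(u,\delta)$ of $\mathcal H$, other than the first, whose children are known to lie on their original lines. Each edge in its expansion corresponds to a set $X$ of these children and has speed $s_X$. A vertex of the expansion has two children corresponding to disjoint sets $X$ and $Y$. Inductively, their lines pass through $(u,\delta)$, and by Proposition~\ref{nonres} their slopes differ. So every vertex of the expansion lies at $(u,\delta)$. Since $t$ is strictly monotone on the edges between these vertices, there is no expansion at all, and the parent edge lies on its original line.

Finally, the first vertex is the point where the line of its active child has height $v(d)$. All the times are therefore unchanged, and they determine the radii. This proves the claim.

By Proposition~\ref{OP}, there is a solution of \eqref{eq:residue} and \eqref{eq:value} with ultrametric $\rho^0$. For any active leaf $i$ we have $|\alpha_i|=|c_i|=p^{\chi/d}$.
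\end{proof}

The last step follows Anderson's proof of \eqref{eq:and}: we arrange for the nonzero critical value to be a root.

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound is Proposition~\ref{upper}. If $\chi=0$, it is attained by $(z+1)^d-1$. Otherwise let $g$, the root $\alpha$ and the critical point $c$ be as in Proposition~\ref{belyi}. The polynomial $g(\alpha z)$ has its critical values in $\{0,1\}$ and sends both $0$ and $1$ to $0$. It is therefore post-critically finite. Choose $\lambda$ with $\lambda^{d-1}=\alpha^d$. The conjugate
\[
f(z)=\lambda\,g(\alpha z/\lambda)
\]
is monic and fixes $0$, so $f\in\mand$. Its critical point $\lambda c/\alpha$ has absolute value $|\lambda|=p^{\chi/(d-1)}$.
\end{proof}

\section{Explicit Values and an Example for $p=2$}\label{sec:ex}

The simplest histories have only one moving particle at a time. Put $M_j(m)=p^j\lfloor m/p^j\rfloor$. For integers $\sigma\ge1$ and $h$, let
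\[
\Phi(m,\sigma,h)=\max\sum_{i=1}^s\frac{(k_i-k_{i-1})M_{k_i}(m)}{\sigma+i-1},
\]
where the maximum is over all sequences of integers $h=k_0<k_1<\dots<k_s$.

\begin{prop}\label{bounds}
With $k=\lfloor\log_pd\rfloor$ and $\ell=v(d)$, we have
\[
\Phi(d,1,\ell)\le(d-1)\,r(d,p)\le\sum_{j=\ell+1}^kM_j(d).
\]
In particular, equality holds in \eqref{eq:and} when $d$ has at most two nonzero digits in base $p$, and hence whenever $d\le p^2$.
\end{prop}

\begin{proof}
We bound $\chi$. For the lower bound, discard the terms with $k_i>k$. At height $k_{i-1}$, let the moving particle give off a passive one, if necessary, so as to reduce its mass to $M_{k_i}(d)$. Its momentum is then at most $i$.

For the upper bound, follow a path of active particles. Strictly between the heights $j-1$ and $j$ its mass is a multiple of $p^j$, so it spends at most the time $M_j(d)$ there. If $d$ has at most two nonzero digits, both bounds equal $(k-\ell)M_k(d)$.
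\end{proof}

For example, the sequence $0<2<3$ gives $r(15,2)\ge28/14$, whereas \eqref{eq:and} gives only $24/14$. One might hope that the lower bound in Proposition~\ref{bounds} is always exact. It is not, so the definition of $\chi$ has to allow several particles to move at once.

\begin{prop}
There is an odd $d$ with $(d-1)\,r(d,2)>\Phi(d,1,0)$.
\end{prop}

\begin{proof}
Let $p=2$, let $m$ be odd, and let $\sigma\ge1$. When $h$ is sufficiently negative, an optimal sequence for $\Phi(m,\sigma,h)$ has $k_1\le0$, and we may then take $k_1=0$. Thus
\[
\Phi(m,\sigma,h)=-hm/\sigma+\Phi(m,\sigma+1,0).
\]
Call $(m,\sigma)$ \emph{exceptional} if, from every sufficiently negative integer height $h$, it survives for longer than this.

We first show that $(67,\sigma)$ is exceptional for $\sigma=70n$ and $n$ large. For large $\sigma$ the best sequence for $\Phi(67,\sigma+1,0)$ is $0<1<6$, so
\[
\sigma\,\Phi(67,\sigma,h)=-67h+386-706/\sigma+O(\sigma^{-2}).
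\]
Instead, split $(67,70n)$ into $(3,n)$ and $(64,69n+1)$ at time $t_2$. Then split $(3,n)$ into $(1,0)$ and $(2,n+1)$ at time $t_1$ and height $0$. The leaves end at the heights $0$, $1$ and $6$ if
\[
t_1=\frac2{n+1},\qquad t_2=\frac{6-nt_1/3}{(69n+1)/64-n/3}\sim\frac{1024}{143\,n}.
\]
For large $n$ we have $t_2>t_1$. By Lemma~\ref{basic}(b), the duration $u$ satisfies $\sigma u=-67h+386-t_1-t_2$. Since $\sigma(t_1+t_2)$ tends to $70(2+\frac{1024}{143})<706$, the particle is exceptional.

Now let $(m,\sigma)$ be exceptional, and put $m'=2^jm+1$ with $j$ large. Multiply masses and times by $2^j$, and add $j$ to heights. This shows that $(2^jm,\sigma)$ survives from height $0$ for longer than $2^j\Phi(m,\sigma,-j)=\Phi(m',\sigma,0)$. The particle $(m',\sigma-1)$ can split at height $0$ into $(1,0)$ and $(2^jm,\sigma)$. If $\sigma\ge2$, it is therefore exceptional, and we repeat the construction. When $\sigma=1$ we obtain $\chi(m',2)>\Phi(m',1,0)$, and Theorem~\ref{main} completes the proof.
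\end{proof}

\end{document}
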